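\documentclass[10pt]{amsart}
\title[The number of mod $p$ Galois representations of squarefree level]{Polynomial lower bounds for the number of mod $p$ Galois representations of squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Zbar}{\overline{\mathbb{Z}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
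\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $p$ be a fixed odd prime. We show that the number of mod $p$ Galois representations attached to newforms of a given even weight, trivial character and squarefree level $N$ can grow like a power of $N$. For $p \geq 5$ it is at least $N^{1/4-o(1)}$ whenever $p$ does not divide the class number of $\QQ(\sqrt{-N})$, and it is still at least a power of $N$ when the $p$-part of that class number is bounded. For $p=3$ we obtain a power of $N$ for more than a quarter of all prime levels, in the sense of logarithmic density. The representations we count have projective image $PSL_2$ or $PGL_2$ of a field with at least $(\log N)^{1-o(1)}$ elements. The proof bounds from below the rank of the trace form of the Hecke algebra, twisted by the Fricke involution.
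\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context}
Serre's modularity conjecture, proved by Khare and Wintenberger \cite{KW}, implies that there are only finitely many odd irreducible representations $\Gal(\overline{\QQ}/\QQ) \rightarrow GL_2(\Fbar)$ of a given conductor. It does not say how many there are. The dimension of a space of cusp forms gives an upper bound, but a lower bound requires some control of the congruences between eigenforms.

Write $R_p(N,k)$ for the number of semisimple mod $p$ Galois representations attached to newforms in $S_k(\Gamma_0(N))$. For $N=1$ and varying $p$ these numbers have been studied by Centeleghe \cite{Centeleghe}, who estimates them by means of discriminants of Hecke operators, and by Citro and Ghitza \cite{CG}. We are concerned with the opposite regime, in which $p$ is fixed and $N$ grows. The computations of Mohyla and Wiese \cite{MW} at prime level suggest that the reduced quotient of the mod $p$ Hecke algebra has dimension comparable to that of the whole algebra. One therefore expects $R_p(N,k)$ to grow about linearly with $N$.

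There are two familiar ways to produce many representations of a single level. If $N$ has a large square factor, then they can be told apart by their restrictions to inertia; such levels are also the ones used by Wiese \cite{Wiese} to obtain large residual images. If $p=2$, then the class groups of $\QQ(\sqrt{\pm N})$ supply dihedral representations, as in the work of Kedlaya and Medvedovsky \cite{KM}. Neither source is available when $p$ is odd and $N$ is squarefree. In that case inertia away from $p$ acts unipotently, and the number of reducible or dihedral representations is bounded in terms of $p$.

Our goal is to show that polynomial growth occurs in this case as well, for every odd $p$. We do not reach the expected exponent $1$: our best exponent is $1/4$. Nor do we treat every level, since our bound at level $N$ depends on the divisibility by $p$ of certain class numbers.

\subsection{Main Results}
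For a positive squarefree integer $M$, let $h(-M)$ be the class number of $\QQ(\sqrt{-M})$. Say that the mod $p$ representation attached to a newform of level $N$ is \textit{large} if its projective image is conjugate to $PSL_2(\FF_{p^b})$ or to $PGL_2(\FF_{p^b})$, where
$$p^b > \frac{\log N}{(\log \log N)^2}.$$
Let $R_p^*(N,k) \leq R_p(N,k)$ be the number of large representations attached to newforms in $S_k(\Gamma_0(N))$. Each of the bounds below holds simultaneously for all even $k \geq 2$.

\begin{introthm}[Theorem \ref{thm:main}]
Let $p \geq 5$.
\begin{enumerate}
\item Let $v \geq 0$ and $0 < \delta < \frac{1}{4p^v}$. Then $R_p^*(N,k) \geq N^{\delta}$ for every sufficiently large squarefree $N$ such that $p^v$ is the exact power of $p$ dividing $h(-N)$.
\item Let $0 \leq a < 1$ and $0 < \delta < \frac{1-a}{4}$. Then $R_p^*(N,k) \geq N^{\delta}$ for every sufficiently large squarefree $N$ such that $p \nmid h(-Nn)$ for some squarefree $n \leq N^a$ prime to $pN$.
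\end{enumerate}
\end{introthm}

The same statement holds for $p=3$ once a set of quadratic fields of density zero has been discarded. Known results on the indivisibility of class numbers then give the following.

\begin{introcor}[Corollary \ref{cor:squarefree}]
Let $p$ be an odd prime and let $0<\delta<\frac14$. The number of squarefree $N \leq X$ with $R_p^*(N,k) \geq N^{\delta}$ is $\gg \sqrt{X}/\log X$ if $p \geq 5$, and is $\gg X$ if $p=3$.
\end{introcor}

The auxiliary integer $n$ in part (2) of the theorem gives access to prime levels without any information on class numbers of prime discriminant. Define the \textit{lower logarithmic density} of a set $\cP$ of primes to be
$$\liminf_{X \rightarrow \infty} \frac{1}{\log \log X} \sum_{N \in \cP, \, N \leq X} \frac{1}{N}.$$

\begin{introcor}[Corollary \ref{cor:prime}]
Let $0 < \delta < \frac{2-\sqrt{e}}{4}$. The set of primes $N$ with $R_3^*(N,k) \geq N^{\delta}$ has lower logarithmic density at least
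$$1 - \frac{1}{2\log(2-4\delta)}.$$
\end{introcor}

This density is positive for $\delta = 1/12$, and exceeds $1/4$ for $\delta = 1/100$.

For $p \geq 5$ and a positive proportion of primes $N$, Kohnen and Ono \cite{KO} find an integer $n = O(N)$ with $p \nmid h(-Nn)$. To handle those prime levels by our method one would need to save a power of $N$ in their estimate, and we have not been able to do so.

\subsection{Plan of the paper}
It is classical that the trace form of a finite commutative algebra over a field kills nilpotent elements, so that its rank is a lower bound for the number of geometric points. For a Hecke algebra the entries of this form are long sums of class numbers, which are hard to control modulo $p$. After recalling background in $\S$\ref{sec:prelim}, we get around this difficulty in three steps.

\begin{enumerate}
\item \textit{Twisting the trace} ($\S$\ref{sec:hecke}). When $4r<N$, the trace of $T_r$ composed with the Fricke involution involves only one Hurwitz class number. This comes from the formula of Yamauchi \cite{Yamauchi} and Skoruppa--Zagier \cite{SZ}, which has been used to study root numbers by Martin \cite{Martin} and Zubrilina \cite{Zubrilina}. If $r$ is confined to one square class, then all of these class numbers belong to a single quadratic field. In Satake coordinates the twisted trace becomes a constant times a product of explicit local functionals, and we diagonalize the resulting bilinear form over $\ZZ_p$.

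\item \textit{Reduction modulo $p$} ($\S$\ref{sec:reduction}). If the constant is divisible by $p$, then the form vanishes modulo $p$. We repair this by raising Hecke operators to $p$-power exponents, after which their traces are determined by residual data to higher precision. Congruences of this kind were used by Anni, Ghitza and Medvedovsky \cite{AGM}, also with a view to Atkin--Lehner eigenspaces. The outcome is an explicit lower bound (Proposition \ref{prop:count}).

\item \textit{Choice of the quadratic field} ($\S$\ref{sec:fields}). The local forms are nondegenerate modulo $p$ only at certain primes, and we show that there are enough of these. For $p=3$ we also find suitable discriminants with a large prime factor.
\end{enumerate}
The main results are deduced in $\S$\ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and basic definitions}

\subsubsection{Coefficients}
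Throughout, $p$ is an odd prime and $\ell$ denotes a prime. Fix embeddings $\overline{\QQ} \hookrightarrow \CC$ and $\overline{\QQ} \hookrightarrow \overline{\QQ}_p$. Let $\cO \subset \Zbar$ be the ring of integers of the maximal unramified extension of $\QQ_p$, and let $[\cdot] : \Fbar \rightarrow \cO$ be the Teichm\"uller lift. We write $\sigma(r)$ for the sum of the divisors of $r$, and $\pi(Z)$ for the number of primes up to $Z$.

\subsubsection{Newforms}
Let $N>4$ be squarefree and let $k \geq 2$ be even. For a normalized newform $f \in S_k(\Gamma_0(N))$, let $a_r(f)$ be its $r^{\text{th}}$ Fourier coefficient and let $w_f = \pm 1$ be its eigenvalue under the Fricke involution
$$(W_N f)(z) = N^{-k/2}z^{-k}f\left(-\tfrac{1}{Nz}\right).$$
Galois conjugation of coefficients permutes the newforms and preserves $w_f$.

Let $\rhobar_f : \Gal(\overline{\QQ}/\QQ) \rightarrow GL_2(\Fbar)$ be the semisimple representation attached to $f$. If $\ell \nmid pN$, then $\rhobar_f$ is unramified at $\ell$, and $\rhobar_f(\Frob_\ell)$ has characteristic polynomial $X^2 - a_\ell(f)X + \ell^{k-1}$. If $\ell \mid N$ and $\ell \neq p$, then inertia at $\ell$ acts unipotently \cite{Carayol}. For $\ell \nmid pN$ put
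$$s_\ell(\rhobar_f) = \frac{(\Tr \rhobar_f(\Frob_\ell))^2}{\det \rhobar_f(\Frob_\ell)} - 2.$$
This equals $\zeta + \zeta^{-1}$, where $\zeta$ is the ratio of the two eigenvalues of $\rhobar_f(\Frob_\ell)$. In particular it depends only on the projective representation.

\subsubsection{Class numbers}
Let $H(\cdot)$ be the Hurwitz class number. Let $M>3$ be squarefree, and let $D$ and $\chi$ be the discriminant and the quadratic character of $\QQ(\sqrt{-M})$. For every $t \geq 1$ we have (see \cite{Cohen})
$$H(|D|t^2) = h(-M)\prod_{\ell^i \, \| \, t}\left(\sigma(\ell^i) - \chi(\ell)\sigma(\ell^{i-1})\right).$$
Either $4M = |D|$, or $4M = 4|D|$ and $\chi(2) = \pm 1$. Therefore
\begin{equation}\label{eqn:H4M}
H(4M)/h(-M) \in \{1,2,4\},
\end{equation}
and for odd $m$,
\begin{equation}\label{eqn:Hm}
H(4Mm^2) = H(4M)\prod_{\ell^i \, \| \, m}\left(\sigma(\ell^i) - \chi(\ell)\sigma(\ell^{i-1})\right).
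\end{equation}

\subsection{The trace formula}
We use the following special case of the trace formula for Hecke operators composed with Atkin--Lehner involutions (\cite{Yamauchi}, \cite{SZ}; see also \cite{Popa}). If $N$ is squarefree, $\gcd(r,N)=1$ and $4r<N$, then
\begin{equation}\label{eqn:trace}
\Tr\left(T_rW_N \,\big\vert\, S_k(\Gamma_0(N))\right) = \frac{(-1)^{k/2}}{2}\, r^{k/2-1}H(4Nr) +
\begin{cases}
\sigma(r) & \text{ if } k=2,\\
0 & \text{ if } k>2.
\end{cases}
\end{equation}
(The elliptic terms of the general formula are indexed by the multiples $t$ of $N$ with $t^2 \leq 4Nr$, and the condition $4r<N$ leaves only $t=0$.)

Let $\cF$ be the set of normalized newforms in $S_k(\Gamma_0(N))$. When $k=2$ we add to $\cF$ a symbol $E$, fixed by Galois conjugation, with $w_E=-1$ and $a_r(E) = \sigma(r)$ for $r$ prime to $N$. These numbers satisfy the same Hecke relations as the coefficients of a newform of weight $2$.

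\begin{lem}\label{lem:trace}
If $\gcd(r,N)=1$ and $4r<N$, then
$$\sum_{f \in \cF} w_f\, a_r(f) = \frac{(-1)^{k/2}}{2}\, r^{k/2-1}H(4Nr).$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
It suffices to show that oldforms do not contribute to (\ref{eqn:trace}). Let $g$ be a newform of level $N/N'$ with $N'>1$. The operator $T_r$ acts by a scalar on the space with basis $\{g(dz) : d \mid N'\}$, and $W_N$ sends $g(dz)$ to a multiple of $g((N'/d)z)$. As $N'$ is not a square, $d \neq N'/d$ for all $d$. So $T_rW_N$ has trace zero on this space.
\end{proof}

\subsection{Projective images}

\begin{lem}\label{lem:image}
There is a constant $d_0$, depending only on $p$, with the following property. Let $f$ be a newform of squarefree level $N$, and suppose that $s_\ell(\rhobar_f)$ has degree greater than $d_0$ over $\FF_p$ for some $\ell \nmid pN$. Then the projective image of $\rhobar_f$ is conjugate to $PSL_2(\FF_{p^b})$ or $PGL_2(\FF_{p^b})$, for some $b$ such that $s_\ell(\rhobar_f) \in \FF_{p^b}$.
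\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:image}]
Let $G$ be the projective image. If $G$ is conjugate to $PSL_2(\FF_{p^b})$ or $PGL_2(\FF_{p^b})$, then all of the $s_\ell(\rhobar_f)$ lie in $\FF_{p^b}$. Suppose that $G$ is not of this form. Since $s_\ell(\rhobar_f) = \zeta+\zeta^{-1}$ with $\zeta^{|G|}=1$, it is enough to bound $|G|$ in terms of $p$.

By Dickson's classification (\cite{DDT}, Theorem 2.47) and the semisimplicity of $\rhobar_f$, either $G$ is isomorphic to one of $A_4$, $S_4$, $A_5$, or $G$ is cyclic or dihedral of order prime to $p$. In the latter case unipotent elements have trivial image in $G$, so the number field with Galois group $G$ cut out by $\rhobar_f$ is unramified at all primes $\ell \neq p$, and tamely ramified at $p$. If $G$ is cyclic, then this field lies in $\QQ(\mu_p)$. If $G$ is dihedral, then it is a cyclic extension of the quadratic subfield of $\QQ(\mu_p)$, and lies in the ray class field of modulus $p\infty$ of that subfield. In all cases $|G|$ is bounded.
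\end{proof}

\section{The even Hecke algebra}
\label{sec:hecke}

In this section and the next, fix a positive squarefree integer $n$ prime to $pN$, and let $\chi$ be the quadratic character of $\QQ(\sqrt{-Nn})$. Let $\cL$ be the set of primes not dividing $2pNn$. The letters $m$ and $m'$ denote positive integers all of whose prime factors lie in $\cL$.

\subsection{Satake coordinates}
Let $y_\ell$, for $\ell \in \cL$, be independent variables. Put $S_\ell = y_\ell + y_\ell^{-1}$ and
$$\cA = \ZZ_p[S_\ell : \ell \in \cL] \subset \ZZ_p[y_\ell^{\pm 1} : \ell \in \cL].$$
Each $f \in \cF$ defines a homomorphism $\cA \rightarrow \Zbar$, written $x \mapsto x(f)$, by
$$S_\ell(f) = \frac{a_\ell(f)^2}{\ell^{k-1}} - 2.$$
If $\alpha$ and $\beta$ are the roots of $X^2 - a_\ell(f)X + \ell^{k-1}$, this amounts to setting $y_\ell = \alpha/\beta$. Define
$$U_m = \prod_{\ell^i \, \| \, m}\ \sum_{j=-i}^{i} y_\ell^j \in \cA.$$
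Since $a_{\ell^{2i}}(f) = \sum_{j=0}^{2i}\alpha^j\beta^{2i-j}$, we have
\begin{equation}\label{eqn:Um}
U_m(f) = \frac{a_{m^2}(f)}{m^{k-1}}.
\end{equation}

Let $\cA_m$ be the $\ZZ_p$-span of the monomials $\prod S_\ell^{j_\ell}$ for which $\prod \ell^{j_\ell}$ divides $m$. Then $\cA_m\cA_{m'} \subset \cA_{mm'}$. As $U_{\ell^i}$ is a monic polynomial of degree $i$ in $S_\ell$, the elements $U_d$ with $d \mid m$ form a basis of $\cA_m$.

\subsection{The twisted trace}
For $\ell \in \cL$ put
$$c_\ell = \begin{cases}
0 & \text{ if } \chi(\ell)=1,\\
\ell^{-1} & \text{ if } \chi(\ell)=-1.
\end{cases}$$
Define a $\ZZ_p$-linear map $\mu : \ZZ_p[y_\ell^{\pm 1} : \ell \in \cL] \rightarrow \ZZ_p$ by
$$\mu\Big(\prod_\ell y_\ell^{j_\ell}\Big) = \prod_\ell c_\ell^{|j_\ell|},$$
with the convention $0^0=1$. It is invariant under each substitution $y_\ell \mapsto y_\ell^{-1}$, and $\mu(xx') = \mu(x)\mu(x')$ whenever $x$ and $x'$ involve disjoint sets of variables. Finally, put
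$$C = \frac{(-1)^{k/2}}{2}\, n^{k/2-1}H(4Nn).$$
By (\ref{eqn:H4M}), $C$ has the same $p$-adic valuation as $h(-Nn)$.

\begin{prop}\label{prop:twisted}
If $x \in \cA_m$ and $4nm^2<N$, then
$$\sum_{f \in \cF} w_f\, a_n(f)\, x(f) = C\mu(x).$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:twisted}]
By linearity we may take $x=U_d$ with $d \mid m$. For either value of $\chi(\ell)$ and any $i \geq 1$,
$$\mu(U_{\ell^i}) = 1 + 2\sum_{j=1}^{i}c_\ell^j = \frac{\sigma(\ell^i) - \chi(\ell)\sigma(\ell^{i-1})}{\ell^i}.$$
Hence (\ref{eqn:Hm}) gives $H(4Nnd^2) = d\,\mu(U_d)\,H(4Nn)$. Since $d$ is prime to $n$, (\ref{eqn:Um}) gives $a_n(f)U_d(f) = d^{1-k}a_{nd^2}(f)$. Now Lemma \ref{lem:trace}, with $r=nd^2$, shows that
$$\sum_{f \in \cF} w_f\, a_n(f)\, U_d(f) = \frac{(-1)^{k/2}}{2}\, d^{1-k}(nd^2)^{k/2-1}H(4Nnd^2) = C\mu(U_d). \qedhere$$
\end{proof}

\begin{lem}\label{lem:frobenius}
For every $x \in \cA$ and every power $q$ of $p$, we have $\mu(x^q) \equiv \mu(x) \pmod p$.
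\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:frobenius}]
Write $x = \sum b_Y Y$, where $Y$ runs over monomials in the $y_\ell^{\pm 1}$ and $b_Y \in \ZZ_p$. Then $x^q \equiv \sum b_Y Y^q \pmod p$, and $\mu(Y^q) = \mu(Y)^q \equiv \mu(Y) \pmod p$.
\end{proof}

\subsection{An orthogonal basis}
In the variable $y_\ell$, the functional $\mu$ has the moments of a Poisson kernel on the unit circle. Its orthogonal polynomials are therefore of Bernstein--Szeg\H{o} type (cf. \cite{Szego}). We need to know their norms, so we give the calculation. For $i \geq 1$ let
$$P_{\ell^i} = y_\ell^{i-1}(y_\ell - c_\ell) + y_\ell^{1-i}(y_\ell^{-1} - c_\ell),$$
which is a monic polynomial of degree $i$ in $S_\ell$. Let $P_1=1$, and let $P_m = \prod_{\ell^i \| m}P_{\ell^i} \in \cA_m$.

\begin{lem}\label{lem:orthogonal}
\begin{enumerate}
\item Let $i \geq 1$, let $R \in \ZZ_p[S_\ell]$ have degree at most $i$, and let $b$ be the coefficient of $S_\ell^i$ in $R$. Then $\mu(P_{\ell^i}R) = 2b(1-c_\ell^2)$.
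\item We have $\mu(P_mP_{m'})=0$ if $m \neq m'$, and $\mu(P_m^2) = \prod_{\ell \mid m}2(1-c_\ell^2)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:orthogonal}]
\begin{enumerate}
\item Write $y=y_\ell$, $c=c_\ell$ and $Q = y^{i-1}(y-c)$. Both $\mu$ and $R$ are invariant under $y \mapsto y^{-1}$, so $\mu(P_{\ell^i}R) = 2\mu(QR)$. For $-i \leq j \leq i$,
$$\mu(Qy^j) = c^{|i+j|} - c^{1+|i+j-1|} =
\begin{cases}
1-c^2 & \text{ if } j=-i,\\
0 & \text{ if } j>-i.
\end{cases}$$
The coefficient of $y^{-i}$ in $R$ is $b$, and the claim follows.
\item The quantity $\mu(P_mP_{m'})$ is the product over $\ell$ of the factors $\mu(P_{\ell^i}P_{\ell^{i'}})$, where $i$ and $i'$ are the exponents of $\ell$ in $m$ and $m'$. If $i=i'=0$, then this factor is $1$. Otherwise apply (1) to the larger of $i$ and $i'$. \qedhere
\end{enumerate}
\end{proof}

For a squarefree integer $M$, call a prime $\ell$ \textit{admissible for $M$} if $\ell \nmid 2pM$ and at least one of the following holds: $\ell$ splits in $\QQ(\sqrt{-M})$, or $\ell^2 \not\equiv 1 \pmod p$. The primes admissible for $Nn$ are exactly those $\ell \in \cL$ for which $2(1-c_\ell^2) \in \ZZ_p^\times$.

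\section{Reduction modulo $p$}
\label{sec:reduction}

\subsection{Power sums}
The next lemma is well known; see \cite{AGM} for finer results.

\begin{lem}\label{lem:powersums}
Let $\prod_{i=1}^{t}(X-\alpha_i)$ and $\prod_{i=1}^{t}(X-\beta_i)$ be polynomials with coefficients in $\cO$ which are congruent modulo $p\cO$. Then for every $q \geq 1$,
$$\sum_i \alpha_i^q \equiv \sum_i \beta_i^q \pmod{pq\cO}.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:powersums}]
By hypothesis $\prod(1-\alpha_iu)/\prod(1-\beta_iu) = 1+pG(u)$ for some $G \in u\cO[[u]]$. As $p^j/j \in p\cO$ for all $j \geq 1$, the formal logarithm of this series has coefficients in $p\cO$. Its coefficient of $u^q$ is $\left(\sum\beta_i^q - \sum\alpha_i^q\right)/q$.
\end{proof}

Let $\Theta$ be the set of homomorphisms $\theta : \cA \rightarrow \Fbar$ obtained by reducing $x \mapsto x(f)$ for some $f \in \cF$, and let $\cF_\theta$ be the set of $f \in \cF$ which give rise to $\theta$. If $f \in \cF_\theta$ is a newform, then $\theta(S_\ell) = s_\ell(\rhobar_f)$ for all $\ell \in \cL$. So newforms in different sets $\cF_\theta$ have nonisomorphic residual representations.

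\begin{lem}\label{lem:teichmuller}
Let $q = p^v$ with $v \geq 0$, and suppose that $n=1$ or $q=1$. For $\theta \in \Theta$ put $\gamma_\theta = \sum_{f \in \cF_\theta}w_f\,a_n(f)$. Then $\gamma_\theta \in \cO$, and for all $x \in \cA$,
$$\sum_{f \in \cF_\theta} w_f\, a_n(f)\, x(f)^q \equiv \gamma_\theta\,[\theta(x)]^q \pmod{pq\cO}.$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:teichmuller}]
The inertia subgroup of $\Gal(\overline{\QQ}_p/\QQ_p)$ acts on $\cF$ by conjugation of coefficients. It preserves $\cF_\theta$ and the signs $w_f$. Thus $\gamma_\theta$ and the left-hand side of the congruence both lie in $\cO$.

If $q=1$, then the two sides have the same image in $\Fbar$, so their difference lies in $p\cO$.

Suppose that $n=1$, and let $\cF_\theta^{\pm} = \{f \in \cF_\theta : w_f = \pm 1\}$. For each sign, the polynomial $\prod_{f \in \cF_\theta^\pm}(X - x(f))$ is fixed by inertia, so it has coefficients in $\cO$. It is congruent modulo $p\cO$ to $(X - [\theta(x)])^{|\cF_\theta^\pm|}$. By Lemma \ref{lem:powersums},
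$$\sum_{f \in \cF_\theta^\pm}x(f)^q \equiv |\cF_\theta^\pm|\,[\theta(x)]^q \pmod{pq\cO}.$$
Subtracting these two congruences gives the result.
\end{proof}

\subsection{An explicit lower bound}

\begin{prop}\label{prop:count}
Let $q$ be the exact power of $p$ dividing $h(-Nn)$, and suppose that $n=1$ or $q=1$. Let $\ell_0$ be a prime admissible for $Nn$, and let $F \in \FF_p[X]$ be a monic polynomial of degree $t \geq 0$. Let $\cJ$ be the set of positive integers $m$ such that all prime factors of $m$ are admissible for $Nn$ and different from $\ell_0$, and
$$4n\,(\ell_0^{t}\,m)^{4q} < N.$$
Then the newforms $f \in S_k(\Gamma_0(N))$ give rise to at least $|\cJ|-1$ pairwise nonisomorphic representations $\rhobar_f$ with $F(s_{\ell_0}(\rhobar_f)) \neq 0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Choose a monic lift $\widetilde{F} \in \ZZ_p[X]$ of $F$, and put
$$g = \widetilde{F}(S_{\ell_0})\,P_{\ell_0^t} \in \cA_{\ell_0^{2t}}.$$
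If $t=0$, then $g=1$. If $t \geq 1$, then $\mu(g) = 2(1-c_{\ell_0}^2)$ by Lemma \ref{lem:orthogonal} (1). In either case $\mu(g) \in \ZZ_p^\times$.

For $m, m' \in \cJ$ let $x_{m,m'} = gP_mP_{m'}$. The variable $y_{\ell_0}$ does not occur in $P_mP_{m'}$, so $\mu(x_{m,m'}) = \mu(g)\mu(P_mP_{m'})$. By Lemma \ref{lem:orthogonal} (2), the matrix $(\mu(x_{m,m'}))_{m,m' \in \cJ}$ is diagonal with entries in $\ZZ_p^\times$. By Lemma \ref{lem:frobenius}, the matrix
$$A = \left(\mu(x_{m,m'}^q)\right)_{m,m' \in \cJ}$$
is congruent to it modulo $p$, and hence is invertible over $\ZZ_p$.

We have $x_{m,m'}^q \in \cA_{(\ell_0^{2t}mm')^q}$, and
$$4n\,(\ell_0^{2t}mm')^{2q} \leq 4n\,(\ell_0^t\max(m,m'))^{4q} < N.$$
So Proposition \ref{prop:twisted} applies to $x_{m,m'}^q$. Combining it with Lemma \ref{lem:teichmuller} and the multiplicativity of the Teichm\"uller lift, we get $CA \equiv B \pmod{pq\cO}$, where $B$ is the matrix with entries
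\begin{equation}\label{eqn:B}
B_{m,m'} = \sum_{\theta \in \Theta}\gamma_\theta\,[\theta(g)]^q\,[\theta(P_m)]^q\,[\theta(P_{m'})]^q.
\end{equation}
Now $C/q \in \ZZ_p^\times$. Therefore $q^{-1}B$ has entries in $\cO$, and is congruent modulo $p$ to the invertible matrix $(C/q)A$. It follows that $B$ has rank $|\cJ|$ over the fraction field of $\cO$.

On the other hand, (\ref{eqn:B}) writes $B$ as a sum of matrices of rank at most one, and the summand indexed by $\theta$ is zero unless $F(\theta(S_{\ell_0})) \neq 0$. Hence there are at least $|\cJ|$ elements $\theta \in \Theta$ with $F(\theta(S_{\ell_0})) \neq 0$. For all but at most one of them, $\cF_\theta$ contains a newform.
\end{proof}

\begin{rem}
The proof gives nothing for $p=2$, since the norms in Lemma \ref{lem:orthogonal} are even. The exponent $4q$ has three sources: we use Hecke operators of square index, we multiply them in pairs, and we raise the products to the power $q$.
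\end{rem}

\section{Choice of the quadratic field}
\label{sec:fields}

\subsection{The supply of admissible primes}
Call a squarefree integer $M$ \textit{regular} if, for every real number $Z$ with $(\log M)^2 \leq Z \leq M^{1/4}$, at least $\pi(Z)/20$ of the primes up to $Z$ are admissible for $M$. This notion depends on $p$.

\begin{lem}\label{lem:regular}
\begin{enumerate}
\item If $p \geq 5$, then every sufficiently large squarefree $M$ is regular.
\item If $p=3$, then the squarefree integers which are not regular have density zero.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
\begin{enumerate}
\item The primes $\ell \not\equiv \pm 1 \pmod p$ have natural density $\frac{p-3}{p-1} \geq \frac12$. The number of primes dividing $2pM$ is $O(\log M)$, which is $o(\pi(Z))$ when $Z \geq (\log M)^2$.

\item The admissible primes are now those $\ell \geq 5$ with $\left(\frac{-M}{\ell}\right)=1$. Let $X$ be large, and let $Z$ be a power of $2$ with $\frac12(\log X)^2 \leq Z \leq (2X)^{1/4}$. For any integer $M$ put
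$$A_Z(M) = \sum_{5 \leq \ell \leq Z}\left(\frac{-M}{\ell}\right), \qquad B_Z(M) = \#\{\ell \leq Z : \ell \mid M\}.$$
For $\ell \neq \ell'$ the function $M \mapsto \left(\frac{-M}{\ell}\right)\left(\frac{-M}{\ell'}\right)$ has period $\ell\ell' \leq Z^2$ and mean zero. Summing over all integers $M \in (X,2X]$, we obtain
$$\sum_M A_Z(M)^2 \leq (X+1)\pi(Z) + \pi(Z)^2Z^2 \ll X\pi(Z), \qquad \sum_M B_Z(M) \ll X\log Z.$$
Hence the inequalities $|A_Z(M)| \leq \pi(Z)/4$ and $B_Z(M) \leq \pi(Z)/4$ both hold with $O(X/\sqrt{Z})$ exceptions. Summing over the powers of $2$ in our range gives $O(X/\log X)$ exceptions in total.

For any other $M \in (X,2X]$, the number of admissible primes up to $Z$ is at least
$$\tfrac12\left(\pi(Z) - 2 - B_Z(M) + A_Z(M)\right) \geq \tfrac14\pi(Z) - 1 \geq \tfrac15\pi(Z).$$
Given a real number $Z'$ with $(\log M)^2 \leq Z' \leq M^{1/4}$, apply this to the power $Z$ of $2$ lying in $(Z'/2,Z']$. Since $\pi(Z) \geq \pi(Z')/3$, we conclude that $M$ is regular if it is squarefree. \qedhere
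\end{enumerate}
\end{proof}

\subsection{Discriminants with a large prime factor}
In this part we take $p=3$. Let $\cM$ be the set of positive squarefree integers congruent to $11$ modulo $12$, and let
$$\cG = \{M \in \cM : M \text{ is regular and } 3 \nmid h(-M)\}.$$
For $Y \geq 1$, the number of squarefree positive integers up to $Y$ in an invertible residue class modulo $12$ is
\begin{equation}\label{eqn:sqfree}
\kappa Y + O(\sqrt{Y}),
\end{equation}
where $\kappa>0$ does not depend on the class.

The integers $-M$ with $M \in \cM$ are the negative fundamental discriminants congruent to $1$ modulo $12$. By the theorem of Davenport and Heilbronn \cite{DH}, as extended to arithmetic progressions by Nakagawa and Horie \cite{NH}, the $3$-torsion subgroup of the class group has average order $2$ over these discriminants. That order is at least $3$ when $3 \mid h(-M)$. Together with Lemma \ref{lem:regular} (2), this shows that
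\begin{equation}\label{eqn:DH}
\#\{M \in \cM \setminus \cG : M \leq X\} \leq \left(\tfrac12 + o(1)\right)\kappa X.
\end{equation}

More than half of the integers up to $X$ have a prime factor exceeding $X^{\eta}$ as soon as $\eta<1/\sqrt{e}$. This is the observation behind Vinogradov's bound for the least quadratic nonresidue, and we use it in a similar way.

\begin{lem}\label{lem:primes}
Let $\sqrt{e}-1<a<1$, and let $\cP_a$ be the set of primes $N$ such that $Nn \in \cG$ for some $n \leq N^a$. Then $\cP_a$ has lower logarithmic density at least $1 - \frac{1}{2\log(1+a)}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:primes}]
Put $\eta = 1/(1+a) > 1/2$, let $X$ be large, and let $N \notin \cP_a$ be a prime in $(X^\eta,X]$. Then $X/N < N^a < N$. So the multiples of $N$ in $\cM \cap [1,X]$ are the integers $Nn$ with $n \leq X/N$ squarefree and $Nn \equiv 11 \pmod{12}$, and none of them lies in $\cG$. By (\ref{eqn:sqfree}) there are $\kappa X/N + O(\sqrt{X/N})$ such multiples.

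An integer up to $X$ has at most one prime factor larger than $X^\eta$, and the sum of $\sqrt{X/N}$ over all primes $N \leq X$ is $O(X/\log X)$. Hence (\ref{eqn:DH}) implies
$$\sum_{\substack{X^\eta<N \leq X\\ N \text{ prime}, \ N \notin \cP_a}}\frac1N \leq \frac12 + o(1).$$
By Mertens' theorem the corresponding sum over all primes is $\log(1+a)+o(1)$. Thus
$$\sum_{\substack{X^\eta<N \leq X\\ N \in \cP_a}}\frac1N \geq \log(1+a) - \frac12 - o(1).$$
Now add these inequalities over the intervals $(X^{\eta^{j+1}},X^{\eta^j}]$, $j \geq 0$, which lie beyond a large fixed constant. The number of such intervals is $\frac{\log\log X}{\log(1+a)} + O(1)$, and the lemma follows.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{thm}\label{thm:main}
Let $p$ be an odd prime, let $q=p^v$ with $v \geq 0$, let $0 \leq a<1$, and let $0<\delta<\frac{1-a}{4q}$. Let $N$ be squarefree and sufficiently large in terms of $p$, $q$, $a$ and $\delta$. Suppose that there is a squarefree positive integer $n \leq N^a$, prime to $pN$, such that:
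\begin{enumerate}
\item $q$ is the exact power of $p$ dividing $h(-Nn)$;
\item $n=1$ or $q=1$;
\item if $p=3$, then $Nn$ is regular.
\end{enumerate}
Then $R_p^*(N,k) \geq N^\delta$ for every even $k \geq 2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By hypothesis (3) and Lemma \ref{lem:regular} (1), the integer $Nn$ is regular. In particular there is a prime $\ell_0 \leq (\log Nn)^2 \leq 4(\log N)^2$ which is admissible for $Nn$.

Put $L = \log N/(\log\log N)^2$, and let $d$ be the largest integer with $p^d \leq L$. As $N$ is large, $d$ exceeds the constant $d_0$ of Lemma \ref{lem:image}. Let $F \in \FF_p[X]$ be the product of the polynomials $X-\alpha$, where $\alpha$ runs over the elements of $\Fbar$ of degree at most $d$ over $\FF_p$. The degree $t$ of $F$ is at most $p+\dots+p^d \leq 2L$. Hence
$$\log \ell_0^{t} \ll L\log\log N = o(\log N).$$

Fix $\delta'$ with $\delta<\delta'<\frac{1-a}{4q}$, and put $Z = N^{\delta'}$. Then $4n(\ell_0^tZ)^{4q}<N$ for large $N$. So the set $\cJ$ of Proposition \ref{prop:count} contains every admissible prime up to $Z$ other than $\ell_0$. Since $(\log Nn)^2 \leq Z \leq (Nn)^{1/4}$, regularity gives
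$$|\cJ|-1 \geq \frac{\pi(Z)}{20} - 2 \geq N^\delta.$$

By Proposition \ref{prop:count}, there are at least $N^\delta$ nonisomorphic representations $\rhobar_f$ for which $s_{\ell_0}(\rhobar_f)$ has degree greater than $d$ over $\FF_p$. By Lemma \ref{lem:image}, each of them has projective image conjugate to $PSL_2(\FF_{p^b})$ or $PGL_2(\FF_{p^b})$ with $b>d$. Then $p^b>L$, so these representations are large. None of the estimates above depends on $k$.
\end{proof}

The two parts of the theorem stated in the introduction are the cases $a=0$ and $q=1$.

\begin{cor}\label{cor:squarefree}
Let $p$ be an odd prime and let $0<\delta<\frac14$. For large $X$, the number of squarefree $N \leq X$ such that $R_p^*(N,k) \geq N^\delta$ for all even $k \geq 2$ is $\gg \sqrt{X}/\log X$ if $p \geq 5$, and is $\gg X$ if $p=3$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:squarefree}]
Let $p \geq 5$. By Theorem 1 of \cite{KO}, there are $\gg \sqrt{X}/\log X$ imaginary quadratic fields with discriminant greater than $-X$ and class number prime to $p$. Each of these is $\QQ(\sqrt{-N})$ for a squarefree $N \leq X$. If $p=3$, then by (\ref{eqn:sqfree}) and (\ref{eqn:DH}) there are $\gg X$ integers $N \leq X$ in $\cG$. In both cases we apply Theorem \ref{thm:main} with $a=0$ and $n=q=1$.
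\end{proof}

\begin{cor}\label{cor:prime}
Let $0<\delta<\frac{2-\sqrt{e}}{4}$. The set of primes $N$ such that $R_3^*(N,k) \geq N^\delta$ for all even $k \geq 2$ has lower logarithmic density at least $1 - \frac{1}{2\log(2-4\delta)}$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
Choose $a$ with $\sqrt{e}-1<a<1-4\delta$. If $N \in \cP_a$, then $Nn \in \cG$ for some $n \leq N^a$. This $n$ is squarefree and prime to $3N$, and it satisfies the three conditions of Theorem \ref{thm:main} with $q=1$. So the set in question contains all but finitely many elements of $\cP_a$. By Lemma \ref{lem:primes} its lower logarithmic density is at least $1 - \frac{1}{2\log(1+a)}$, and we let $a$ tend to $1-4\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM} S.~Anni, A.~Ghitza, and A.~Medvedovsky. Deep congruences + the Brauer--Nesbitt theorem. Preprint, 2022.

\bibitem{Carayol} H.~Carayol. Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert. \textit{Ann. Sci. \'Ecole Norm. Sup. (4)}, 19:409--468, 1986.

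\bibitem{Centeleghe} T.~G. Centeleghe. Computing the number of certain Galois representations mod $p$. \textit{J. Th\'eor. Nombres Bordeaux}, 23:603--627, 2011.

\bibitem{CG} C.~Citro and A.~Ghitza. Computing level one Hecke eigensystems (mod $p$). \textit{LMS J. Comput. Math.}, 16:246--270, 2013.

\bibitem{Cohen} H.~Cohen. Sums involving the values at negative integers of $L$-functions of quadratic characters. \textit{Math. Ann.}, 217:271--285, 1975.

\bibitem{DDT} H.~Darmon, F.~Diamond, and R.~Taylor. Fermat's last theorem. In \textit{Current Developments in Mathematics, 1995}, pages 1--154. International Press.

\bibitem{DH} H.~Davenport and H.~Heilbronn. On the density of discriminants of cubic fields. II. \textit{Proc. Roy. Soc. London Ser. A}, 322:405--420, 1971.

\bibitem{KM} K.~S. Kedlaya and A.~Medvedovsky. Mod-$2$ dihedral Galois representations of prime conductor. In \textit{Proceedings of the Thirteenth Algorithmic Number Theory Symposium}, Open Book Series 2, pages 325--342. Math. Sci. Publ., 2019.

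\bibitem{KW} C.~Khare and J.-P. Wintenberger. Serre's modularity conjecture. I, II. \textit{Invent. Math.}, 178:485--504 and 505--586, 2009.

\bibitem{KO} W.~Kohnen and K.~Ono. Indivisibility of class numbers of imaginary quadratic fields and orders of Tate--Shafarevich groups of elliptic curves with complex multiplication. \textit{Invent. Math.}, 135:387--398, 1999.

\bibitem{Martin} K.~Martin. Refined dimensions of cusp forms, and equidistribution and bias of signs. \textit{J. Number Theory}, 188:1--17, 2018.

\bibitem{MW} M.~Mohyla and G.~Wiese. A computational study of the asymptotic behaviour of coefficient fields of modular forms. arXiv:0910.2251.

\bibitem{NH} J.~Nakagawa and K.~Horie. Elliptic curves with no rational points. \textit{Proc. Amer. Math. Soc.}, 104:20--24, 1988.

\bibitem{Popa} A.~A. Popa. On the trace formula for Hecke operators on congruence subgroups, II. \textit{Res. Math. Sci.}, 5, Paper No. 3, 2018.

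\bibitem{SZ} N.-P. Skoruppa and D.~Zagier. Jacobi forms and a certain space of modular forms. \textit{Invent. Math.}, 94:113--146, 1988.

\bibitem{Szego} G.~Szeg\H{o}. \textit{Orthogonal Polynomials}. Amer. Math. Soc. Colloquium Publications 23, fourth edition, 1975.

\bibitem{Wiese} G.~Wiese. On projective linear groups over finite fields as Galois groups over the rational numbers. In \textit{Modular Forms on Schiermonnikoog}, pages 343--350. Cambridge Univ. Press, 2008.

\bibitem{Yamauchi} M.~Yamauchi. On the traces of Hecke operators for a normalizer of $\Gamma_0(N)$. \textit{J. Math. Kyoto Univ.}, 13:403--411, 1973.

\bibitem{Zubrilina} N.~Zubrilina. Murmurations. arXiv:2310.07681.

\end{thebibliography}

\end{document}
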